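\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Diff}{Diff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
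\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Semidiscrete extensions of conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Vecchio and Giorgetti extended the Longo-Rehren construction of nets of subfactors to discrete inclusions of infinite index, and asked about the semidiscrete case. We solve this problem for chiral conformal nets which are strongly additive or diffeomorphism covariant. A generalized Q-system with a DHR endomorphism generates an extension of the net if and only if its faithfulness condition holds on one larger interval. No intertwining, unit or discreteness property is needed, and the extension is unique and automatically covariant. For strongly additive nets, the remaining condition is equivalent to positivity of the energy. For a diffeomorphism covariant net, it holds for all generalized Q-systems if and only if the net is strongly additive. We also construct braided products without discreteness, and irreducible extensions of the $U(1)$-current with continuous charge spectrum.
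\end{abstract}

%%%
\section{Introduction}
%%%

A basic way to construct and classify Quantum Field Theories is to view them as \emph{extensions} of a known subtheory. In the algebraic approach an extension is a net of inclusions of von Neumann algebras $\A(I)\subset\B(I)$. Longo and Rehren \cite[Thm.~4.9]{LoRe95} proved that, for finite index, one inclusion is enough: a Q-system in the category of DHR endomorphisms of $\A$ determines a whole net $\B$. See \cite{Gui22} for a treatment by Connes fusion.

In chiral Conformal Field Theory the index is often infinite, and there are two levels of generality. An inclusion is \emph{semidiscrete} if it has a normal faithful conditional expectation, as is the case for every conformal subnet. It is \emph{discrete} \cite{ILP98} if, roughly speaking, it is in addition generated by charged fields of finite-dimensional sectors. The inclusion of the Virasoro net $\Vir_c$, $c>1$, in a conformal net is often not discrete \cite{Reh94}, \cite{Car04}.

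Fidaleo and Isola \cite{FiIs99} described a single semidiscrete inclusion by a \emph{generalized Q-system} $(\theta,w,\{m_i\})$. Del Vecchio and Giorgetti \cite[Thm.~6.8]{DeGi18} built from such a triple an extension of a Haag dual net under three further assumptions: the faithfulness condition holds on all larger regions, the Q-system is unital, and $m_i\in\Hom(\theta,\theta^2)$. The last assumption forces discreteness \cite[Prop.~5.2]{DeGi18}. They left the non-discrete case open \cite[Sec.~11]{DeGi18}. The later work known to us stays in the discrete setting. This includes the study of discrete subfactors in \cite{JoPe19}, \cite{BDG21} and the recent construction of Z.~Xu \cite{Xu26}, which does not require Haag duality on the line, but in which $\theta$ is a direct sum of dualizable sectors.

The difficulty is to move the fields $m_i$ out of the region where they are given. An intertwiner is moved by multiplying it with a charge transporter, and no such formula is available for a general element of a Pimsner-Popa basis.

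In this article we remove discreteness for chiral conformal nets. Our main result, Theorem \ref{thm:main}, applies to strongly additive M\"obius covariant nets (the Haag dual case) and to all diffeomorphism covariant nets, in particular to $\Vir_c$ for every $c$. Of the three assumptions above only faithfulness on \emph{one} larger interval remains, and it is necessary. The construction yields every extension which is generated over $\A$ by any one of its local algebras. Covariance, obtained in \cite[Thm.~7.7]{DeGi18} from an equivariance assumption, is automatic.

For strongly additive nets we show in Section \ref{sec:sa} that faithfulness on a larger interval is equivalent to positivity of the energy of $\theta$, so it does not depend on the $m_i$ at all. If the net is also diffeomorphism covariant, \emph{no condition is left}. The proof uses the relation between positive energy and domains of modular operators found in \cite{Dav96} and applied to infinite-dimensional sectors in \cite{BCL98}. From it we obtain closed operators affiliated with smaller intervals, in the spirit of the push-down lemma of \cite{ILP98}, and we conclude by means of half-sided modular inclusions. Section \ref{sec:diff} treats diffeomorphism covariant nets and completes the proof.

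In Section \ref{sec:sharp} we show that the result is sharp. For a diffeomorphism covariant net, the condition-free statement holds if and only if the net is strongly additive, and this happens if and only if local intertwiners are global. Sections \ref{sec:braided} and \ref{sec:examples} contain the braided product of arbitrary extensions of the above kind and non-discrete examples.

Unlike \cite[Thm.~6.8]{DeGi18}, our results use conformal symmetry. We make no claim about non-covariant nets or higher spacetime dimensions.

%%%
\section{Conformal nets and modular theory}\label{sec:prelim}
%%%

Let $\A$ be a non-trivial local M\"obius covariant net on $S^1$, acting on a separable Hilbert space $\Hilb_0$, with unique vacuum $\Omega_0$ and positive energy representation $U_0$. We write $\alpha_g=\Ad U_0(g)$, $I'$ for the interior of the complement of an interval $I$, and $I\Subset L$ if $\bar I\subset L$. Recall \cite{GuLo96} that the $\A(I)$ are type III factors with $\Omega_0$ cyclic and separating, that $\A(I)'=\A(I')$, and that $\A$ is additive for open covers. The net is \emph{strongly additive} if $\A(I)=\A(I_1)\vee\A(I_2)$ whenever $I_1,I_2$ arise by removing a point from $I$. This is equivalent to Haag duality on the line \cite{GLW98}.

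The universal cover $G$ of the M\"obius group acts transitively on \emph{lifted intervals}, that is, on lifts of intervals to the universal cover of $S^1$. The algebras $\A(I)$, $\A(I')$ of a lifted interval are those of its projection. Remove a base point from $S^1$, fix a lift of what remains, and call it \emph{the line}. Let $\K$ be the directed set of its bounded open intervals.

An \emph{adapted coordinate} for $I$ is a M\"obius coordinate in which $I=(0,\infty)$. In such a coordinate put
$$\delta_t(x)=e^tx,\qquad \tau_a(x)=x+a,\qquad \tau'_a(x)=\frac{x}{1+ax},\qquad r(x)=-x,$$
and regard the first three as one-parameter subgroups of $G$. The stabilizer of the lifted interval $I$ is $\{\delta_t\}$, and
$$\Sigma_I:=\{g\in G: gI\subset I\}=\{\tau_a\tau'_b\delta_t: a,b\geq0,\ t\in\mathbb R\}.$$
By the Bisognano-Wichmann property \cite{GuLo96}, the modular objects of $(\A(I),\Omega_0)$ satisfy $\Delta_0^{it}=U_0(\delta_{-2\pi t})$ and $J_0U_0(g)J_0=U_0(rgr)$, and $j:=\Ad J_0$ maps $\A(L)$ onto $\A(rL)$.

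A \emph{representation} $\pi$ is a compatible family of normal unital representations $\pi_L$ of the $\A(L)$, $L\subset S^1$, on a separable Hilbert space. It is a \emph{DHR endomorphism localized in $I$} if it acts on $\Hilb_0$ and $\pi_{I'}=\id$. Every representation is equivalent to one of these, and they form a braided tensor category \cite{FRS92}. For strongly additive nets they are the DHR endomorphisms of the net on the line \cite[Prop.~50]{KLM01}. A unitary $V$ \emph{implements} $g$ if $\Ad V\circ\pi_L=\pi_{gL}\circ\alpha_g$ for all $L$.

\begin{definition}
A representation $\pi$ has \textbf{positive energy} if $G$ is implemented by a strongly continuous positive energy representation $U_\pi$ with values in $\pi(\A)''$.
\end{definition}

Two implementing representations with values in $\pi(\A)''$ differ by a homomorphism of the perfect group $G$ into an abelian group, so they coincide. In particular $U_\pi$ is unique and restricts to $U_\rho$ on each subrepresentation $\rho$. By the next lemma, the requirement $U_\pi(G)\subset\pi(\A)''$ is no restriction.

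\begin{lemma}\label{lem:inner}\emph{\cite{Bor66}, \cite{Kos02}.}
Suppose that $\tau$ and $\tau'$ are implemented in $\pi$ by strongly continuous one-parameter groups $\tilde T$ and $\tilde T'$, with positive and negative generator respectively. Then $\pi$ has positive energy.
\end{lemma}

\begin{proof}
The two subgroups generate the M\"obius group, which therefore acts on $\cR=\pi(\A)''$. By Borchers' theorem \cite{Bor66}, a one-parameter automorphism group of $\cR$ implemented with a semibounded generator is implemented by a continuous unitary group in $\cR$. From any such pair of inner groups for $\tau$ and $\tau'$, K\"oster constructs a continuous representation $U$ of $G$ in $\cR$ implementing the action \cite[Lem.~4, Thm.~5 and its proof]{Kos02}. Now $W(a):=U(\tau_{-a})\tilde T(a)\in\cR'$, hence
$$U(\delta_s)\tilde T(e^{-s}a)U(\delta_{-s})=U(\tau_a)W(e^{-s}a)\longrightarrow U(\tau_a)\qquad(s\to+\infty).$$
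So $U(\tau_a)$ is a strong limit of groups with positive generator and has a positive generator. Equivalently, $U$ has positive energy \cite[Prop.~1]{Kos02}.
\end{proof}

A diffeomorphism is \emph{supported in $L$} if it fixes $L'$ pointwise. We then lift it so that it fixes the lifts of $L'$. The net is \emph{diffeomorphism covariant} if $U_0$ extends to a continuous projective representation of $\Diff_+(S^1)$ which acts covariantly, with $U_0(h)\in\A(L)$ for $h$ supported in $L$.

\begin{proposition}\label{prop:diffrep}\emph{\cite{DFK04}, \cite{Wei06}, \cite{Hen19}, \cite[Sec.~2.1]{Gui21}.}
If $\A$ is diffeomorphism covariant, every representation $\pi$ has positive energy. Moreover $U_\pi$ extends to an implementing projective representation of the universal cover of $\Diff_+(S^1)$, with $U_\pi(h)=\pi_L(U_0(h))$ for $h$ supported in $L$.
\end{proposition}

If $g$ and $h$ agree on a lifted interval $L$, then $h^{-1}g$ is supported in $L'$, and so
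\begin{equation}\label{eq:agree}
\Ad U_\pi(g)=\Ad U_\pi(h)\quad\text{on }\pi(\A(L'))'.
\end{equation}

For a von Neumann algebra $\M$ with cyclic and separating vector $\Omega$, let $S=J\Delta^{1/2}$ be the Tomita operator and $H_\M:=\overline{\M_{sa}\Omega}=\ker(S-1)$. A vector $\zeta$ lies in $H_\M$ if and only if $(\zeta|y\Omega)=(y^*\Omega|\zeta)$ for all $y\in\M'$.

\begin{proposition}\label{prop:modular}
\emph{(a) \cite{Dav96}, \cite[Prop.~2.4]{BCL98}.} Let $\Delta$ be a non-singular positive self-adjoint operator and $T$ a one-parameter unitary group with positive generator such that $\Delta^{it}T(a)\Delta^{-it}=T(e^{-2\pi t}a)$. Then $T(-a)\Delta^{1/2}\subset\Delta^{1/2}T(a)$ for $a\geq0$. In particular, if $\Delta,J$ belong to $(\M,\Omega)$ and
\begin{equation}\label{eq:borchers}
\Delta^{it}T(a)\Delta^{-it}=T(e^{-2\pi t}a),\qquad JT(a)J=T(-a),
\end{equation}
then $T(a)H_\M\subset H_\M$ for $a\geq0$.

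\emph{(b) \cite{Wie93}, \cite{ArZs05}.} Let $\Omega$ be cyclic and separating for $\M_1\subset\M$, with modular operators $\Delta_1,\Delta$, and let $\Delta^{-it}\M_1\Delta^{it}\subset\M_1$ for $t\geq0$. Then there is a one-parameter unitary group $\tilde T$ with positive generator which fixes $\Omega$, satisfies \eqref{eq:borchers}, and has
$$\tilde T(e^{2\pi t}-1)=\Delta^{-it}\Delta_1^{it},\qquad \M_1=\tilde T(1)\M\tilde T(-1).$$
\end{proposition}

Passing to the conjugate Hilbert space, both statements also hold with a negative generator and $t$ replaced by $-t$. In this form they apply to $\tau'$ in place of $\tau$.

%%%
\section{Generalized Q-systems for conformal nets}\label{sec:main}
%%%

\begin{definition}\label{def:Q}(Cf.\ \cite{FiIs99}, \cite[Def.~3.1]{DeGi18}.)
A \textbf{generalized Q-system} localized in $I\in\K$ consists of a DHR endomorphism $\theta$ localized in $I$, an isometry $w\in\Hom(\id,\theta)$ and a family $\{m_i\}\subset\A(I)$ such that
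\begin{itemize}
\item[$(i)$] the $m_i^*ww^*m_i$ are mutually orthogonal projections with sum $1$;
\item[$(ii)$] $aw=0$ implies $a=0$, for $a$ in the von Neumann algebra $\langle\theta(\A(I)),\{m_i\}\rangle$.
\end{itemize}
\end{definition}

The $m_i$ are not assumed to be intertwiners. Only the algebra they generate will matter, so we use a basis-free version of the definition.

\begin{definition}
A \textbf{germ} over an interval $I$ is a triple $(\pi,w,\M)$, where $\pi$ is a representation on $\Hilb$, $w:\Hilb_0\to\Hilb$ is an isometric intertwiner from the vacuum representation to $\pi$, and
$$\pi(\A(I))\subset\M\subset\pi(\A(I'))'$$
is a von Neumann algebra for which $\Omega:=w\Omega_0$ is cyclic and separating.
\end{definition}

In this case $(\pi,w,\M')$ is a germ over $I'$. Since $w^*\M w\subset\A(I')'=\A(I)$, the formula
\begin{equation}\label{eq:E}
E(x):=\pi_I(w^*xw)
\end{equation}
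defines a normal conditional expectation of $\M$ onto $\pi(\A(I))$. It preserves the state given by $\Omega$, so it is faithful.

\begin{lemma}\label{lem:germ}
For a generalized Q-system, $(\theta,w,\langle\theta(\A(I)),\{m_i\}\rangle)$ is a germ over $I$. Every germ over $I$ is unitarily equivalent to one of this form.
\end{lemma}

\begin{proof}
The algebra lies in $\A(I)=\theta(\A(I'))'$, and so does $w$. As $\Omega_0$ is separating for $\A(I)$, condition $(ii)$ says that $w\Omega_0$ is separating. Condition $(i)$ gives cyclicity, because $\theta(\A(I))w\Omega_0$ is dense in $w\Hilb_0$.

Conversely, given a germ we may assume that $\pi$ is localized in $I$, so that $\M\subset\A(I)$. Put $\N=\pi(\A(I))$. Let $(x_n)$ run through a countable strongly dense subset of the unit ball of $\M$, each element occurring infinitely often. We define $z_n\in\M$ and projections $q_n\in\N$ with $z_nq_n=z_n$ and $E(z_k^*z_n)=\delta_{k,n}q_n$. At step $n$ put
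$$y=x_n-\sum_{k<n}z_kE(z_k^*x_n),\qquad h=E(y^*y)^{1/2}.$$
Choose $\epsilon>0$ such that $f_n:=\chi_{(0,\epsilon]}(h)$ has $\|f_n\Omega\|<1/n$, and set $q_n=\chi_{(\epsilon,\infty)}(h)$, $z_n=yh^{-1}q_n$. By faithfulness of $E$ we have $y(1-f_n)=z_nh$, hence $x_n(1-f_n)\in\sum_{k\leq n}z_k\N$. Since $f_n\to0$ strongly, the span of the $z_k\N$ is strongly dense in $\M$. So the $m_k:=z_k^*$ satisfy $(i)$ and generate $\M$ together with $\N$. Condition $(ii)$ holds because $\Omega$ is separating.
\end{proof}

\begin{definition}\label{def:ext}
An \textbf{extension} of $\A$ is a triple $(\pi,w,\B)$, where $\B$ is an isotonous net over $\K$ and $(\pi,w,\B(L))$ is a germ over $L$ for each $L\in\K$. It is \textbf{tight} if
$$\B(L)=\B(L_0)\vee\pi(\A(L)),\qquad L_0\subset L.$$
It is \textbf{covariant} if $\pi$ has positive energy and $\Ad U_\pi(g)(\B(L))=\B(gL)$ whenever $L,gL\in\K$.
\end{definition}

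By \eqref{eq:E}, an extension is a relatively local standard inclusion of nets with a normal faithful standard conditional expectation in the sense of \cite{LoRe95}. The nets constructed in \cite[Thm.~4.9]{LoRe95} and \cite[Thm.~6.8]{DeGi18} are tight by their definition. Some such restriction is needed to recover a net from one interval, since $\A\otimes\mathcal C$ is an extension of $\A$ for every conformal net $\mathcal C$.

\begin{theorem}\label{thm:main}
Let $\A$ be strongly additive or diffeomorphism covariant. Let $(\pi,w,\M)$ be a germ over $I\in\K$, for instance that of a generalized Q-system. The following are equivalent.
\begin{itemize}
\item[$(1)$] $\Omega$ is separating for $\M\vee\pi(\A(\tilde I))$ for some $\tilde I\in\K$ with $I\Subset\tilde I$.
\item[$(2)$] There is a tight extension $(\pi,w,\B)$ with $\M\subset\B(I)$ and $\B(L)=\M\vee\pi(\A(L))$ for all $L\Supset I$.
\end{itemize}
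This extension is unique and covariant, and every tight extension arises in this way. For any $g\in G$ such that $gI\in\K$ and $\overline{gI}\cap\bar I=\emptyset$, the net $\B$ is local if and only if $\M$ commutes with $\Ad U_\pi(g)(\M)$.

If $\A$ is strongly additive, then $\B(I)=\M$, and $(1)$, $(2)$ are also equivalent to
\begin{itemize}
\item[$(3)$] $\pi$ has positive energy.
\end{itemize}
If $\A$ is both strongly additive and diffeomorphism covariant, all three conditions always hold.
\end{theorem}

For a generalized Q-system, $(1)$ is condition $(ii)$ of Definition \ref{def:Q} with $\tilde I$ in place of $I$. The proof occupies the next two sections.

%%%
\section{The case of strongly additive nets}\label{sec:sa}
%%%

In this section $\A$ is strongly additive, $(\pi,w,\M)$ is a germ over a lifted interval $I$, and we use an adapted coordinate. Let $\Delta,J$ be the modular objects of $(\M,\Omega)$. For $L\subset I$ and $a>0$ put
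$$\M(L):=\M\cap\pi(\A(L'))',\qquad \M_a:=\M(\tau_aI).$$
The main task is to show that these algebras are large.

\begin{lemma}\label{lem:geometric}
$\Delta^{it}$ implements $\delta_{-2\pi t}$, and $J\pi_L(x)J=\pi_{rL}(j(x))$ for every interval $L$ and $x\in\A(L)$.
\end{lemma}

\begin{proof}
By Takesaki's theorem \cite{Tak72} applied to \eqref{eq:E}, $\Delta^{it}w=w\Delta_0^{it}$ and $Jw=wJ_0$. For $L=I$ or $L=I'$, the two sides of each claimed identity therefore agree on $\Omega$. They belong both to $\M$ or both to $\M'$, so they are equal. By strong additivity, any $\A(L)$ is generated by local algebras contained in $\A(I)$ or in $\A(I')$. The claim follows by normality.
\end{proof}

\begin{lemma}\label{lem:hsm}
Suppose that $\Omega$ is cyclic for some $\M_a$. Then $\tau$ is implemented by a one-parameter group $\tilde T$ with positive generator which fixes $\Omega$, satisfies \eqref{eq:borchers}, and has $\M_a=\tilde T(a)\M\tilde T(-a)$ for all $a>0$. The analogous statement, with negative generator, holds for $\tau'$.
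\end{lemma}

\begin{proof}
By Lemma \ref{lem:geometric}, $\Delta^{-it}\M_a\Delta^{it}=\M_{e^{2\pi t}a}$. Hence $\Omega$ is cyclic for $\M_1$, and Proposition \ref{prop:modular}(b) provides $\tilde T$. Conjugating $\M_1=\tilde T(1)\M\tilde T(-1)$ with $\Delta^{it}$ gives the formula for all $a>0$. Finally, $(\pi,w,\M_1)$ is a germ over $(1,\infty)$. Lemma \ref{lem:geometric}, applied to both germs, shows that $\Delta^{-it}\Delta_1^{it}$ implements $\delta_{2\pi t}\tau_1\delta_{-2\pi t}\tau_{-1}=\tau_{e^{2\pi t}-1}$. The proof for $\tau'$ is the same.
\end{proof}

\begin{corollary}\label{cor:necessary}
If $\Omega$ is separating for $\M\vee\pi(\A(\tilde I))$ for some $\tilde I\Supset I$, then $\pi$ has positive energy.
\end{corollary}

\begin{proof}
$\Omega$ is cyclic for $\M'\cap\pi(\A(\tilde I))'$, and $\tilde I'\Subset I'$. So both parts of Lemma \ref{lem:hsm} apply to the germ $(\pi,w,\M')$ over $I'$. Now use Lemma \ref{lem:inner}.
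\end{proof}

For the rest of the section assume that $\pi$ has positive energy, and write $U=U_\pi$, $T(a)=U(\tau_a)$. The next proposition replaces the charge transport of intertwiners.

\begin{proposition}\label{prop:key}
For every $a>0$, $\Omega$ is cyclic for $\M_a$ and $T(a)H_\M\subset H_{\M_a}$.
\end{proposition}

\begin{proof}
We first check that $T$ satisfies \eqref{eq:borchers}. By Lemma \ref{lem:geometric}, $U(\delta_{2\pi t})\Delta^{it}$ lies in $\pi(\A)'$, so it commutes with $U$. This gives the first relation. By the same lemma, $g\mapsto JU(rgr)J$ is an implementing representation with values in $\pi(\A)''$, so it equals $U$. This gives the second. Thus $T(a)H_\M\subset H_\M$ by Proposition \ref{prop:modular}(a).

Let $x=x^*\in\M$ and $x_a:=T(a)xT(-a)$. This operator commutes with $\pi(\A(-\infty,a))$, but we do not yet know that it lies in $\M$. We only know that $\zeta:=x_a\Omega=T(a)x\Omega\in H_\M$, that is,
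$$(y\zeta|z\Omega)=(y\Omega|z\zeta),\qquad y,z\in\M'.$$
Replace $y,z$ by $y\pi(c),z\pi(d)$ with $c,d\in\A(I')$. As $x_a$ commutes with $\pi(c),\pi(d)$ and $\A(I')\Omega_0$ is dense in $\Hilb_0$, we get
$$(yx_aw\xi\,|\,zw\eta)=(yw\xi\,|\,zx_aw\eta),\qquad y,z\in\M',\quad\xi,\eta\in\Hilb_0.$$
Therefore
$$X(yw\xi):=yx_aw\xi$$
is a well-defined symmetric operator on the dense subspace spanned by $\M'w\Hilb_0$, and $X\Omega=\zeta$.

This subspace is invariant under $\M'$, and $X$ commutes with $\M'$. It is also invariant under $\pi(\A(0,a))$, because $\pi(n)yw\xi=ywn\xi$ for $n\in\A(0,a)$. Moreover
$$X\pi(n)yw\xi=yx_a\pi(n)w\xi=\pi(n)yx_aw\xi=\pi(n)Xyw\xi.$$
By strong additivity $\M_a'=\M'\vee\pi(\A(0,a))$. So the closure $\bar X$ is affiliated with $\M_a$.

The projection $p$ onto $\overline{\M_a\Omega}$ lies in $\M_a'$, hence $p\zeta=\bar Xp\Omega=\zeta$. The vectors $\zeta=T(a)x\Omega$ are total, so $p=1$. Finally, for $y\in\M_a'$ we have $(\zeta|y\Omega)=(\Omega|\bar Xy\Omega)=(y^*\Omega|\zeta)$. Hence $\zeta\in H_{\M_a}$.
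\end{proof}

\begin{proposition}\label{prop:sa}
For $g\in G$ we have
$$\Ad U(g)(\M)=\begin{cases}\M(gI)&\text{if }gI\subset I,\\ \M\vee\pi(\A(gI))&\text{if }gI\supset I.\end{cases}$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:key}, Lemma \ref{lem:hsm} applies. We claim that $\tilde T=T$. Both groups implement $\tau$, so $W(a):=T(-a)\tilde T(a)$ lies in $\pi(\A)'$ and commutes with $U$. Thus $W$ is a one-parameter group satisfying \eqref{eq:borchers}. Its generator is positive, because
$$U(\delta_s)\tilde T(a)U(\delta_{-s})=T(e^sa)W(a)\longrightarrow W(a)\qquad(s\to-\infty).$$
By Proposition \ref{prop:modular}(a), $W(a)H_\M\subset H_\M$ for $a>0$. Proposition \ref{prop:key} gives the opposite inclusion:
$$T(a)H_\M\subset H_{\M_a}=\tilde T(a)H_\M=T(a)W(a)H_\M.$$
So $W(a)H_\M=H_\M$, and $W(a)$ commutes with $S$ and $\Delta$. By \eqref{eq:borchers}, $W(a)=W(e^{-2\pi t}a)$ for all $t$, hence $W(a)=1$. This proves the first formula for $g=\tau_a$, $a\geq0$. The proof for $g=\tau'_b$, $b\geq0$, is the same.

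The set of $g\in\Sigma_I$ for which the first formula holds is a semigroup. Indeed, for two such elements,
$$\Ad U(gh)(\M)=\Ad U(g)\big(\M\cap\pi(\A(hI'))'\big)=\M(gI)\cap\pi(\A(ghI'))'=\M(ghI).$$
For $a,b\geq0$ and $q=1+ab$, a matrix computation gives
$$\tau_a\tau'_b=\tau'_{b/q}\,\tau_{aq}\,\delta_{2\log q},$$
and this holds in $G$ by continuity. The elements $\tau_a\tau'_b$ and $\tau'_{b/q}\tau_{aq}$ of the semigroup send $I$ to the same interval, hence $\M$ to the same algebra. So all $U(\delta_t)$ normalize $\M$, and the semigroup is all of $\Sigma_I$.

If $gI\supset I$, then $gI'\subset I'$ for the lift of $I'$ adjacent to $I$ on the right. The first formula for the germ $(\pi,w,\M')$ reads $\Ad U(g)(\M')=\M'\cap\pi(\A(gI))'$. Taking commutants gives the second.
\end{proof}

%%%
\section{The case of diffeomorphism covariant nets}\label{sec:diff}
%%%

Without strong additivity we start from condition $(1)$ and move the fields by local diffeomorphisms.

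\begin{proposition}\label{prop:diff}
Let $\A$ be diffeomorphism covariant, let $(\pi,w,\M)$ be a germ over $I$, and suppose that $\Omega$ is separating for $\cP:=\M\vee\pi(\A(\tilde I))$, where $I\Subset\tilde I$. Put $U=U_\pi$ and $\hat\M:=\cP\cap\pi(\A(I'))'$. Then $(\pi,w,\hat\M)$ is a germ over $I$ with $\M\subset\hat\M$, and for $g\in G$
$$\Ad U(g)(\hat\M)\subset\hat\M\ \text{ if }gI\subset I,\qquad \Ad U(g)(\hat\M)=\M\vee\pi(\A(gI))\ \text{ if }gI\Supset I.$$
\end{proposition}

\begin{proof}
We have a germ because $\M\subset\hat\M\subset\cP$. Let $L$ be a lifted interval with $I\Subset L$ and $gI\Subset L$. There is a diffeomorphism $h$ supported in $L$ which agrees with $g$ on $I$, so by \eqref{eq:agree}
\begin{equation}\label{eq:move}
\Ad U(g)(\hat\M)=\Ad\pi_L(U_0(h))(\hat\M)\subset\hat\M\vee\pi(\A(L)).
\end{equation}
If $gI\subset I$, take $L=\tilde I$. Then $\Ad U(g)(\hat\M)$ lies in $\cP$ and commutes with $\pi(\A(gI'))\supset\pi(\A(I'))$. This proves the first claim. In particular $\B(gI):=\Ad U(g)(\hat\M)$ is well defined and isotonous.

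Let $L\Supset I$. Choose $k$ supported in $I'$ with $k\tilde I=L$. The unitary $U(k)\in\pi(\A(I'))$ commutes with $\hat\M$, so
$$\hat\M\subset\Ad U(k)(\cP)=\M\vee\pi(\A(L)).$$
By strong continuity of $U$, the algebra $\B(L)$ is generated by the $\B(L_0)$ with $L_0\Subset L$. Hence \eqref{eq:move} gives $\B(L)\subset\M\vee\pi(\A(L))$. The opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(2)\Rightarrow(1)$ is trivial. For strongly additive nets, $(1)\Rightarrow(3)$ is Corollary \ref{cor:necessary}. For diffeomorphism covariant nets, $(3)$ always holds by Proposition \ref{prop:diffrep}.

\emph{Existence.} If $\A$ is strongly additive, assume $(3)$ and put $\hat\M=\M$. Otherwise assume $(1)$ and take $\hat\M$ from Proposition \ref{prop:diff}. By Propositions \ref{prop:sa} and \ref{prop:diff},
$$\B(gI):=\Ad U_\pi(g)(\hat\M),\qquad g\in G,$$
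is a well-defined isotonous net on lifted intervals, and $\B(L)=\M\vee\pi(\A(L))$ for all lifted $L\Supset I$. Since $U_\pi$ fixes $\Omega$, its restriction to $\K$ is a covariant extension. By covariance, $\B(L)=\B(L_0)\vee\pi(\A(L))$ whenever $L_0\Subset L$, and by isotony whenever $L_0\subset L$. This proves $(2)$.

\emph{Converse and uniqueness.} Let $(\pi,w,\tilde\B)$ be any tight extension. For $L_0\in\K$ the germ $\tilde\B(L_0)$ satisfies $(1)$. So there is a covariant extension $\B^{L_0}$ with $\B^{L_0}(L)=\tilde\B(L)$ for all $L\Supset L_0$ in $\K$. Two covariant extensions with the same $\pi$ which agree on one interval coincide. As $\K$ is directed, $\B^{L_0}$ does not depend on $L_0$, and therefore equals $\tilde\B$. Thus every tight extension is covariant and comes from its germ over $I$. It is determined by any one of its local algebras, which gives uniqueness in $(2)$.

\emph{Locality.} The condition is clearly necessary. Suppose that it holds. A point between $I$ and $gI$ divides the line into half-lines $L_1\Supset I$ and $L_2\Supset gI$, which are complementary intervals of $S^1$. The algebras $\B(L_1)=\M\vee\pi(\A(L_1))$ and $\B(L_2)=\Ad U_\pi(g)(\M)\vee\pi(\A(L_2))$ commute. Any two disjoint intervals in $\K$ are moved into these half-lines by a translation of the line, so $\B$ is local.
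\end{proof}

In the Haag dual case we can now say exactly which inclusions come from nets.

\begin{corollary}
Let $\A$ be strongly additive, $I\in\K$, and let $\A(I)\subset\M$ be an inclusion with separable preduals and a normal faithful conditional expectation $E$. It is isomorphic, together with $E$, to the inclusion over $I$ of a tight extension if and only if its dual canonical endomorphism is the restriction of a positive energy DHR endomorphism localized in $I$.
\end{corollary}

\begin{proof}
The left and right actions of $\A(I)$ on $L^2(\M)$ give, through $j$, commuting representations of $\A(I)$ and $\A(I')$. This is the bimodule of the dual canonical endomorphism. So the condition says that the two representations extend to a positive energy representation $\pi$ of $\A$. It is necessary by Theorem \ref{thm:main} and Lemma \ref{lem:geometric}. If it holds, the bimodule isometry $w:\Hilb_0\to L^2(\M)$ given by $E$ is an intertwiner by strong additivity. Then $(\pi,w,\M)$ is a germ satisfying $(3)$.
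\end{proof}

%%%
\section{Necessity of strong additivity}\label{sec:sharp}
%%%

To test condition $(1)$ we need many germs. They are supplied by Shlyakhtenko's operator-valued semicircular systems \cite{Shl99}, which we use in the form given by Kumar and Wirth.

\begin{proposition}\label{prop:fock}\emph{\cite[Sec.~5, zero twist]{KuWi24}.}
Let $\omega$ be a normal faithful state of $\N$ and $\cX$ an $\N$-$\N$ correspondence. Let $\cJ$ be an antiunitary involution and $D^{it}$ a continuous unitary group on $\cX$ which commute and satisfy
$$\cJ(x\xi y)=y^*(\cJ\xi)x^*,\qquad D^{it}(x\xi y)=\sigma^\omega_t(x)(D^{it}\xi)\sigma^\omega_t(y).$$
Then on $L^2(\N)\oplus\bigoplus_{n\geq1}\cX^{\otimes_\N n}$ there is a von Neumann algebra $\M$ which contains the left action of $\N$ and commutes with the right action, and for which the vector of $\omega$ in $L^2(\N)$ is cyclic and separating. Its modular conjugation and modular unitaries restrict on $\cX$ to $\cJ$ and $D^{it}$.
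\end{proposition}

Let $\A$ be diffeomorphism covariant, fix $I\in\K$ with an adapted coordinate, and let $\rho$ be any representation. With $C:\Hilb_\rho\to\overline{\Hilb_\rho}$ the canonical antiunitary, define
$$\bar\rho_L(x):=C\rho_{rL}(j(x))C^{-1},\qquad\text{so that}\quad U_{\bar\rho}(g)=CU_\rho(rgr)C^{-1}.$$
The space $\cX$ of $\sigma:=\rho\oplus\bar\rho$ is a correspondence over $\N=\A(I)$ by $x\xi y=\sigma_I(x)\sigma_{I'}(j(y^*))\xi$. The operators
$$\cJ(\xi\oplus C\eta):=\eta\oplus C\xi,\qquad D^{it}:=U_\sigma(\delta_{-2\pi t})$$
satisfy the hypotheses of Proposition \ref{prop:fock} for the vacuum state, by the Bisognano-Wichmann property. Realizing $\sigma$ as an endomorphism localized in $I$, we see that $\cX^{\otimes_\N n}$ is the correspondence of $\sigma^n$. So we obtain a germ $(\pi,w,\M)$ over $I$ with
$$\pi=\bigoplus_{n\geq0}\sigma^n,$$
which we call the \textbf{free germ} of $\rho$. Its Tomita operator satisfies
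\begin{equation}\label{eq:S}
S\xi=CD^{1/2}\xi,\qquad \xi\in\Hilb_\rho\cap\operatorname{dom}D^{1/2}.
\end{equation}

\begin{theorem}\label{thm:sharp}
For a diffeomorphism covariant net $\A$ and $I\in\K$ the following are equivalent.
\begin{itemize}
\item[$(a)$] $\A$ is strongly additive.
\item[$(b)$] Every generalized Q-system localized in $I$ satisfies conditions $(1)$ and $(2)$ of Theorem \ref{thm:main}.
\item[$(c)$] Local intertwiners are global: $\rho(\A(I))'\cap\rho(\A(I'))'=\rho(\A)'$ for every representation $\rho$.
\end{itemize}
\end{theorem}

The failure of $(c)$ for $\Vir_c$, $c>2$, is due to Weiner \cite{Wei08}. Like his argument, our proof of $(c)\Rightarrow(a)$ uses the covering construction of Longo and Xu \cite{LoXu04}.

\begin{proof}
$(a)\Rightarrow(b)$ is part of Theorem \ref{thm:main}.

$(b)\Rightarrow(c)$. Let $v$ be a unitary commuting with $\rho(\A(I))$ and $\rho(\A(I'))$. In the free germ of $\rho$, replace the summand $\bar\rho$ of degree one by $\Ad(CvC^{-1})\circ\bar\rho$. The new representation $\pi^v$ agrees with $\pi$ on $\A(I)$ and $\A(I')$, so $(\pi^v,w,\M)$ is again a germ. By $(b)$ and Lemma \ref{lem:germ} there is a covariant extension $(\pi^v,w,\B)$ with $\M\subset\B(I)$. The Tomita operator $\hat S$ of $\B(I)$ extends $S$. Also $U_{\pi^v}(g)\hat S\subset\hat SU_{\pi^v}(g)$ for $g\in\Sigma_I$, since $U_{\pi^v}(g)$ fixes $\Omega$ and conjugates $\B(I)$ into itself.

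Take $g=\tau_a$ or $g=\tau'_a$ with $a\geq0$, so that $rgr=g^{-1}$, and take $\xi$ as in \eqref{eq:S}. By Proposition \ref{prop:modular}(a), $U_\rho(g)\xi\in\operatorname{dom}D^{1/2}$ and
$$CU_\rho(g^{-1})D^{1/2}\xi=\hat SU_{\pi^v}(g)\xi=U_{\pi^v}(g)\hat S\xi=CvU_\rho(g^{-1})v^*D^{1/2}\xi.$$
The vectors $D^{1/2}\xi$ are dense in $\Hilb_\rho$, and these $g$ generate $G$. So $v$ commutes with $U_\rho(G)$ and with $\rho(\A(I))$, hence with $\rho(\A)$.

$(c)\Rightarrow(a)$. We first construct a representation of $\tilde\A:=\A\otimes\A$. The preimage of an interval $L$ under $z\mapsto z^2$ has two components $L^{(1)},L^{(2)}$, with disjoint closures. Extending a branch of the square root to a diffeomorphism $h$ gives an isomorphism $\Ad U_0(h):\A(L)\to\A(L^{(i)})$, independent of the extension. The net is split \cite{MTW18}, so the two isomorphisms combine to an isomorphism
$$\Phi_L:\tilde\A(L)\to\A(L^{(1)})\vee\A(L^{(2)}).$$
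For $L\in\K$, number the components according to the two sheets over the line, and write $\Phi$ for the common extension of these $\Phi_L$. Over $L'$, number them so as to agree with this on the left of $L$. The numbering is then the opposite one on the right of $L$.

As the algebras are type III factors, there are unitaries $V_L:\Hilb_0\to\Hilb_0\otimes\Hilb_0$ with $\Ad V_L\circ\Phi_{L'}=\id$. The injective homomorphism $\beta_L:=\Ad V_L\circ\Phi$ is the identity on the left of $L$ and the flip on the right. By Haag duality on $S^1$, $\beta_L$ maps $\tilde\A(K)$ into itself for $L\subset K\in\K$, and $V_{L_2}V_{L_1}^*\in\tilde\A(K)$ for $L_1\cup L_2\subset K\in\K$. So $\beta_L^2$ is the identity on both sides of $L$, and the unitaries
$$u_{21}:=V_{L_2}V_{L_1}^*\,\beta_{L_1}(V_{L_2}V_{L_1}^*)\in\tilde\A(K)$$
satisfy $\beta_{L_2}^2=\Ad u_{21}\circ\beta_{L_1}^2$ and $u_{32}u_{21}=u_{31}$.

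Fix an endpoint $p$ of $I$ and $L_1\in\K$ containing $p$, and write $\beta=\beta_{L_1}$. For any interval $K\subset S^1$, choose $L_2\in\K$ disjoint from $K$ and put $\tilde\rho_K:=\Ad u_{21}^*$ on $\tilde\A(K)$. This is independent of $L_2$. Indeed, for $K\in\K$ it equals $\beta^2$. For other $K$, two choices $L_2,L_3$ lie in a common interval of $\K$ disjoint from $K$, so $u_{32}$ commutes with $\tilde\A(K)$. Hence $\tilde\rho$ is a representation with $\tilde\rho_{L_1'}=\id$. Let $\rho(x):=\tilde\rho(x\otimes1)$.

Now suppose that $\A$ is not strongly additive. The interval $Y:=(L_1^{(2)})'$ contains $L_1^{(1)}$ and the whole preimage of $L_1'$. Remove from $Y$ the preimage of $p$ in $L_1^{(1)}$, obtaining intervals $Y_-$ and $Y_+$. By M\"obius covariance, strong additivity fails for every interval and every interior point. So there is a unitary $t$ which commutes with $\A(Y_-)$ and $\A(Y_+)$ but not with $\A(Y)$. By additivity, $t$ does not commute with $\A(L_1^{(1)})$.

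Put $s:=V_{L_1}tV_{L_1}^*$. It commutes with $\tilde\A(L_1')$, so $s\in\tilde\A(L_1)$. It commutes with $\beta(\A(K)\otimes1)$ for $K\in\K$ with $p\notin K$, because $K^{(1)}$ lies in $Y_-$ or $Y_+$. It does not commute with $\beta(\A(L_1)\otimes1)$. Apply $\beta$ once more. The unitary $v:=\beta(s)\in\tilde\A(L_1)$ commutes with $\rho(\A(K))$ for these $K$ and with $\rho(\A(L_1'))$, but not with $\rho(\A(L_1))$. By additivity, $v$ commutes with $\rho(\A(K))$ for every interval $K\subset S^1$ avoiding $p$, in particular for $K=I$ and $K=I'$. This contradicts $(c)$.
\end{proof}

%%%
\section{Braided products}\label{sec:braided}
%%%

The braided product was defined for finite index in \cite{BKLR16} and for discrete extensions in \cite{DeGi18}. We extend it to all tight extensions of a diffeomorphism covariant net. The faithfulness argument below is that of \cite[Prop.~4.2]{DeGi18}, with the intertwining property replaced by \eqref{eq:inner}.

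Let $(\theta^k,w^k,\B^k)$, $k=1,2$, be tight extensions with $\theta^k$ localized in $I\in\K$; here superscripts are labels. Then $\B^k(L)\subset\A(L)$ for $L\supset I$. Let $u$ transport $\theta^2$ to an interval $I_+\in\K$ on the right of $I$, and let $u'$ transport $\theta^1$ to one on the left. The braiding
$$\eps=u^*\theta^1(u)=\theta^2(u')^*u'\in\Hom(\theta^1\theta^2,\theta^2\theta^1)$$
lies in $\A(I)$ and is independent of these choices \cite{FRS92}. Put
$$\theta:=\theta^1\theta^2,\qquad w:=w^1w^2,\qquad \jmath^1:=\Ad\eps^*\circ\theta^2,\qquad\jmath^2:=\theta^1,$$
so that $\jmath^1\theta^1=\jmath^2\theta^2=\theta$.

\begin{proposition}
Let $\A$ be diffeomorphism covariant. Then $\B(L):=\jmath^1(\B^1(L))\vee\jmath^2(\B^2(L))$ defines a tight covariant extension $(\theta,w,\B)$. If $L_1$ lies to the left of $L_2$, then $\jmath^1(\B^1(L_1))$ commutes with $\jmath^2(\B^2(L_2))$.
\end{proposition}

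\begin{proof}
For $b\in\A(I)$ we have $\theta^2(b)=u^*bu$ and $\theta^1(b)=u'^*bu'$, hence
\begin{equation}\label{eq:inner}
\jmath^1(b)=\theta^1(u)^*b\,\theta^1(u),\qquad \eps\jmath^2(b)\eps^*=\theta^2(u')^*b\,\theta^2(u').
\end{equation}
Clearly $\theta(\A(I))\subset\B(I)\subset\A(I)$. The space $\jmath^2(\B^2(I))w\Omega_0=w^1\B^2(I)w^2\Omega_0$ is dense in $w^1\Hilb_0$. The set $\jmath^1(\B^1(I))w^1\Hilb_0=\theta^1(u)^*\B^1(I)w^1\Hilb_0$ is total. So $w\Omega_0$ is cyclic for $\B(I)$.

Choose $\tilde I\Supset I$ in $\K$ with $u,u'\in\A(\tilde I)$, and put $\cP=\B(I)\vee\theta(\A(\tilde I))$. By \eqref{eq:inner}, $\cP\subset\B^1(\tilde I)$ and $\eps\cP\eps^*\subset\B^2(\tilde I)$. If $x\in\cP$ and $xw\Omega_0=0$, then $x\theta^1(w^2)\in\B^1(\tilde I)$ annihilates $w^1\Omega_0$, so it vanishes. Since $\eps\theta^1(w^2)=w^2$, we get $\eps x\eps^*w^2=0$, hence $x=0$.

Theorem \ref{thm:main} now gives a tight covariant extension. By tightness of $\B^1$ and $\B^2$, it agrees with $\B(L)$ for $L\Supset I$. On any bounded interval, an affine map $g$ of the line agrees with a compactly supported diffeomorphism $h$. By \eqref{eq:agree} and $\jmath^k\theta^k=\theta$, the unitary $\theta(U_0(h))$ implements $g$ there on this extension and on both nets $\jmath^k(\B^k)$. So the extension agrees with $\B$ on all of $\K$, and it suffices to prove the last statement for $L_1=I$, $L_2=I_+$. For $c\in\B^2(I_+)$ we have $ucu^*\in\A(I_+)$ by Haag duality, so $\jmath^2(c)=\theta^1(u)^*ucu^*\theta^1(u)$. This commutes with $\jmath^1(\B^1(I))$ by \eqref{eq:inner}.
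\end{proof}

For local $\B^1$ and $\B^2$, the pair $(\jmath^1,\jmath^2)$ is thus a phase boundary in the sense of \cite[Def.~9.1]{DeGi18}.

%%%
\section{Examples with the Virasoro net and the $U(1)$-current}\label{sec:examples}
%%%

\begin{example}(\textbf{Virasoro nets}).
Let $\B$ be any local diffeomorphism covariant net, with central charge $c$. It is an extension of its Virasoro subnet $\Vir_c$ \cite{Car04}. It is tight, because for $L_0\subset L$ the algebra $\B(L)$ is generated by the $\B(hL_0)$ with $h$ supported in $L$. So Lemma \ref{lem:germ} and Theorem \ref{thm:main} reconstruct \emph{every} such net from a generalized Q-system of $\Vir_c$. For $c>1$ the net $\Vir_c$ is not strongly additive \cite{BuSM90}. By Theorem \ref{thm:sharp}, condition $(1)$ is then a real restriction.
\end{example}

\begin{example}(\textbf{Continuous charge spectrum}).
If $\A$ is strongly additive and diffeomorphism covariant, Theorem \ref{thm:main} applies to all free germs. Hence every representation of $\A$ occurs in some tight extension.

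The $U(1)$-current is such a net \cite{BuSM90}. Its sectors $\rho_q$ of charge $q\in\mathbb R$ satisfy $\rho_q\rho_{q'}\cong\rho_{q+q'}$ \cite{BMT88}. Take the free germ of $\rho=\int_{[0,1]}^\oplus\rho_q\,dq$. For $n\geq1$, $\sigma^n$ is the sum of the representations $\int^\oplus\rho_{\pm q_1\pm\dots\pm q_n}\,dq_1\cdots dq_n$. The charge operator is affiliated with the center of $\pi(\A)''$ and has no eigenvalues on these summands. So the only irreducible subrepresentation of $\pi$ is one copy of the vacuum.

The resulting extension $\B$ is irreducible. Indeed, if $x\in\pi(\A(I))'\cap\B(I)$, then $xw$ is an intertwiner by strong additivity, so $x\Omega\in\mathbb C\Omega$. It is not discrete, since the dual canonical endomorphism of a discrete inclusion is a direct sum of irreducibles \cite[Sec.~5]{DeGi18} and local intertwiners are global. It therefore lies outside the constructions of \cite{DeGi18} and \cite{Xu26}.
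\end{example}

%%%
\section{Conclusions}
%%%

For strongly additive M\"obius covariant nets, tight extensions correspond bijectively to germs of positive energy over one interval, with no assumption on the index or on the sector decomposition. For diffeomorphism covariant nets, faithfulness on one larger interval is necessary and sufficient, and it is superfluous exactly in the strongly additive case.

We do not know whether the intertwining property can be dropped from \cite[Thm.~6.8]{DeGi18} for Haag dual nets without conformal symmetry. We have also not treated M\"obius covariant nets which are neither strongly additive nor diffeomorphism covariant, nor the classification of phase boundaries.

\end{document}
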